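\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\it Proof.\ }}
\def\ep{\hfill$\Box$\medskip}
\def\ex{{\mathbb E}}
\def\pr{{\bf P}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\F{{\cal F}}
\def\E{{\cal E}}
\def\Q{{\cal Q}}
\def\law{{\cal L}}
\def\dtv{d_{\rm TV}}
\def\DN{{\rm DN}}
\def\Po{{\rm Po}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Multivariate approximations in the infinite occupancy scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $K_{n,r}$ count the boxes that receive exactly $r$ out of $n$ balls, allocated
independently according to an arbitrary sequence of probabilities. We determine, up
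to universal constants, the total variation distance between the joint law of
$(K_{n,r},\,r\in R)$ and its discrete normal approximation. Unless one of the counts
is liable to vanish, the distance is of exact order
$\min\{1,(\sum_{r\in R}1/\Phi_r)^{1/2}\}$, where $\Phi_r$ is the Poissonized mean of
$K_{n,r}$, however large the set $R$ may be. Point probabilities are approximated to
the same order, relative to the largest of them. For Zipf's law with index $\alpha$,
joint normality breaks down at $n^{\alpha/(2+\alpha)}$ counts. The proof rests on a
bound for Fourier integrals, found by eliminating the vertices of an electrical network.
\end{abstract}

\section{Introduction}
Suppose that each of $n$ balls, independently of the others, lands in box $j\ge1$
with probability $p_j$. Let $K_n$ be the number of boxes that are hit, and $K_{n,r}$
the number hit exactly $r$ times. The theory begins with the limit theorems of
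Karlin~(1967) and Dutko~(1989), and is surveyed by Gnedin, Hansen \& Pitman~(2007).
One statistic at a time, it is now precise. Hwang \& Janson~(2008) proved a local
limit theorem of the best order for $K_n$. Barbour~(2009) approximated $K_n$ and each
fixed $K_{n,r}$ by translated Poisson distributions, with errors $O(\sigma^{-1})$ in
total variation and $O(\sigma^{-2})$ for point probabilities, $\sigma^2$ being the
variance. For later univariate work, see Barbour, Braunsteins \& Ross~(2021) and
Mirakhmedov~(2026).

Inference from such a sample, however, uses many counts together, and their number
grows with $n$. So one wants to know for which sets $R$ the vector
$K_R:=(K_{n,r},\,r\in R)$ is approximately normal, and how accurately. The closest
earlier result is that of Barbour \& Gnedin~(2009), which treats fixed $R$ and the
probabilities of convex sets. Here we answer the question in total variation, for all
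frequency sequences and in every dimension.

The natural first attempt is to make the number of balls Poisson, which turns $K_R$
into a sum of independent vectors with a Poisson multinomial distribution. Total
variation theorems for such sums are given by Valiant \& Valiant~(2011), Daskalakis
{\it et al.}~(2016) and Diakonikolas, Kane \& Stewart~(2016), and in greater
generality by Barbour, Luczak \& Xia~(2018). Their bounds carry powers of the
dimension, and fall short of the order $\sigma^{-1}$ even when the dimension is fixed.
Bounds for convex sets in terms of the Lyapounov ratio (Bentkus 2004, and Ling 2026
with an absolute constant) need $\sum_{r\in R}\Phi_r^{-1/2}$ to be small, where
$\Phi_r$ is the mean of the $r$-th count. This turns out to be more than is
necessary. Finally, as Barbour~(2009) points out, the bound for returning to a fixed
number of balls can exceed the error being sought.

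We keep $n$ fixed, at the price of one extra Fourier variable. The covariance of a
Poisson multinomial vector is a graph Laplacian, a fact also used by Daskalakis
{\it et al.}~(2016). We eliminate the vertices of this graph one by one {\it inside\/}
the Fourier integral. This bounds the integral of the modulus by its Gaussian value,
up to a factor close to~$1$, so that no region of the torus needs a separate estimate.
As in Diakonikolas, Kane \& Stewart~(2016), exponential tilting then takes us from
point probabilities to total variation.

Write $\lambda_j:=np_j$, $\pi_j(r):=\Po(\lambda_j)\{r\}$, and
\begin{equation}\label{pars}
\begin{split}
 &\Phi_r:=\sum_j\pi_j(r),\qquad \gamma_r:=\sum_j(r-\lambda_j)\pi_j(r),\qquad
   \Delta:=\sum_{r\in R}\frac1{\Phi_r},\\
 &\Sigma_{rs}:=\Phi_rI[r=s]-\sum_j\pi_j(r)\pi_j(s)-\frac{\gamma_r\gamma_s}n,
   \qquad r,s\in R .
\end{split}
\end{equation}
Thus $\Phi=(\Phi_r,\,r\in R)$ is the Poissonized mean, and $\Sigma$ is the
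Poissonized covariance after regression on the number of balls. Let $\phi$ be the
density of ${\cal N}(\Phi,\Sigma)$, with maximum $\phi_*=\det(2\pi\Sigma)^{-1/2}$.
The discrete normal distribution $\DN(\Phi,\Sigma)$ gives each $x\in\Z^R$ a
probability proportional to $\phi(x)$. Let $n_0$ be the least $n$ for which
\[
   \sum_j p_j\,I[p_j<n^{-1/3}]\ \le\ 1/100;
\]
it is finite for every sequence $(p_j)$. In the two theorems, $c_0,c_1,C_1$ are
universal positive constants, $n\ge n_0$, and $R$ is any finite non-empty set of
positive integers.

\begin{theorem}\label{TV}
We have
\[
   \dtv(\law(K_R),\DN(\Phi,\Sigma))\ \le\ C_1\sqrt\Delta .
\]
If $\sum_{r\in R}e^{-\Phi_r}\le c_0$, then also
\[
   \dtv(\law(K_R),\DN(\Phi,\Sigma))\ \ge\ c_1\min\{1,\sqrt\Delta\}.
\]
If $\Delta\le c_0$, the lower bound holds for every discrete normal distribution on
$\Z^R$, whatever its parameters.
\end{theorem}

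\begin{theorem}\label{local}
If $\Delta\le c_0$, then
\[
   \sup_{x\in\Z^R}\bigl|\pr[K_R=x]-\phi(x)\bigr|\ \le\ C_1\sqrt\Delta\;\phi_* .
\]
\end{theorem}

For $R=\{r\}$ these are the orders found by Barbour~(2009), here with the parameters
(\ref{pars}) in place of the exact moments, and with constants that do not depend on
$r$. In general, among sets $R=R_n$ with $\sum_{r\in R}e^{-\Phi_r}\to0$, the
condition $\Delta\to0$ is necessary and sufficient for the distance to tend to zero.
Neither the spectrum of $\Sigma$ nor the regularity of $(p_j)$ enters.

Some restrictions like those imposed are needed. A count with $\Phi_r$ near zero is
close to a point mass, and so is its approximation. And with $\lfloor n^{1.8}\rfloor$
equally likely boxes, for which $n<n_0$, the count $K_{n,1}$ has the parity of $n$
with high probability.

\begin{corollary}\label{zipf}
Let $p_j$ be proportional to $j^{-1/\alpha}$, $0<\alpha<1$, and let
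$R=\{1,\dots,m\}$ with $m\le n^{\alpha/(1+\alpha)}/\log n$. For large $n$,
\[
  \dtv(\law(K_R),\DN(\Phi,\Sigma))\ \asymp\ \min\{1,m^{1+\alpha/2}n^{-\alpha/2}\},
\]
with constants depending only on $\alpha$. The distance tends to zero if and only if
$m=o(n^{\alpha/(2+\alpha)})$.
\end{corollary}

Each count in this range is asymptotically normal on its own, so the joint
approximation fails well before the marginal ones do.

Section~2 introduces the network and states the expansion from which both theorems
follow. The expansion and Theorem~\ref{local} are proved in Section~3, and
Theorem~\ref{TV} and its corollary in Section~4. Auxiliary lemmas are deferred to
the appendix.

\section{The basic method}
Put $k:=|R|$ and $m:=\max R$. The letters $c,C$ and the $O$-terms stand for universal
constants. We assume throughout that $\Phi_r\ge1/\Delta_*$ for all $r\in R$, where
$\Delta_*$ is a sufficiently small universal constant.

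Let $\xi_j\sim\Po(\lambda_j)$ be independent, with sum $N$. Given $N=n$, they are
distributed as the contents of the boxes. As in Barbour \& Gnedin~(2009), we first
stop counting the boxes that are almost certain to hold more than $m$ balls. Since
$\pi_j(m)=\lambda_j\pi_j(m-1)/m\le\lambda_jm^{-3/2}$, we have $\Phi_m\le nm^{-3/2}$.
Hence $n$ is large, and $L:=2m+100\log n\le n^{2/3}$. With $J:=\{j:\lambda_j<L\}$,
the definition of $n_0$ and the bound $\Po(\lambda)\{[0,\lambda/2]\}\le e^{-\lambda/8}$
give
\begin{equation}\label{big}
   n_J:=\sum_{j\in J}\lambda_j\le n/100,\qquad
   \pr[\xi_j\le m]\le n^{-12}\quad(j\notin J).
\end{equation}
We work with
\[
   X_r:=\sum_{j\in J}I[\xi_j=r],\quad r\in R,\qquad P(x):=\pr[X=x\,|\,N=n],
\]
and from now on restrict the sums over $j$ in (\ref{pars}) to $J$.
Lemma~\ref{transfer} shows that these changes are negligible.

The boxes outside $J$ now matter only through their total. We replace them by
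$\lceil n-n_J\rceil$ {\it idle\/} boxes with equal Poisson means in $[\frac12,1]$,
which contribute to $N$ but not to $X$. The content of an idle box takes values in a
second copy $\{0',1',\dots\}$ of $\Z_+$. Let $S$ be the union of the two copies, with
$R$ in the first, and let $\iota(a)$ be the number of balls in state $a\in S$. The
index $j$ now runs over $J$ and the idle boxes, and $\pi_j$ is the law of $\xi_j$
on~$S$.

Let $\F_0$ be the space of real functions on $S$ that vanish off $R$, and let
$\F:=\{h+t\iota:h\in\F_0,\ t\in{\mathbb R}\}$. With
$\tilde f_j:=f(\xi_j)-\ex f(\xi_j)$, we give $\F$ the inner product
\[
   \la f,g\ra:=\sum_j\ex\{\tilde f_j\tilde g_j\},
\]
extended bilinearly to complex functions. Let $G$ be its matrix in the basis
$(1_r,\,r\in R;\ \iota)$. Then $\|\iota\|^2=n$ and $\la1_r,\iota\ra=\gamma_r$. So
$\Sigma$ is the Gram matrix of the vectors $v_r:=1_r-\gamma_r\iota/n\in\iota^\perp$,
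and $\det G=n\det\Sigma$.

For a network on $S$ with conductances $w_{ab}\ge0$, define sums over unordered pairs
\[
   \E(f):=\sum_{\{a,b\}}w_{ab}|f(a)-f(b)|^2,\qquad
   \Q(f):=\sum_{\{a,b\}}w_{ab}|f(a)-f(b)|^4 .
\]
Our network has $w_{ab}:=\sum_j\pi_j(a)\pi_j(b)$, so that
$\E(f)=\sum_j{\rm Var}f(\xi_j)$. Tilted versions will be needed too, so the next
construction is made for a general network, $G$ denoting the matrix of $\E$ on $\F$.

Remove the vertices of $R$ in increasing order, by the star--mesh transformation.
When $r$ is removed, let $d_r$ be its current total conductance, and let $d_rq_r(a)$
be its current conductance to $a$. Then add $d_rq_r(a)q_r(b)$ to the conductance
between any remaining $a$ and $b$. Primes will mark the final network, on
$S\setminus R$. Writing $q_rf:=\sum_aq_r(a)f(a)$, each step is the completion of a
square, and so, for real or complex $f$,
\begin{equation}\label{squares}
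   \E(f)=\sum_{r\in R}d_r|f(r)-q_rf|^2+\E'(f).
\end{equation}
In particular, $d_r$ is the minimum of $\E(h)$ over those $h$ with $h(r)=1$ that
vanish off $R\cap[1,r]$. Put $D:=\sum_{r\in R}1/d_r$. For $h\in\F_0$, downward
induction gives $|h(r)|\le\sum_{s\in R,\,s\ge r}|h(s)-q_sh|$, whence
\begin{equation}\label{sup}
   \|h\|_\infty^2\le D\,\E(h).
\end{equation}
Let $u\in\iota+\F_0$ satisfy $u(r)=q_ru$ for all $r\in R$. By (\ref{squares}), $u$ is
orthogonal to $\F_0$, and $V:=\E(u)=\E'(\iota)\le\E(\iota)$. Also
$\E(\iota-u)\le\E(\iota)$. Therefore
\begin{equation}\label{u}
  \det G=V\prod_{r\in R}d_r,\qquad \|\iota-u\|_\infty^2\le D\,\E(\iota),\qquad
  \Q(\iota-u)\le4D\,\E(\iota)^2 .
\end{equation}

The next lemma is the reason why no regularity of the frequencies is required.

\begin{lemma}\label{link}
For our network, whatever the means $\lambda_j$, $j\in J$, each $r\in R$ has a
partner $r^+\in\{0,r+1\}$ such that
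\[
    \E(f)\ \ge\ \tfrac1{13}\Phi_r\,|f(r)-f(r^+)|^2\qquad\mbox{for all }f.
\]
In particular, $d_r\ge\Phi_r/13$ and $D\le13\Delta$.
\end{lemma}

\proof
If $\lambda_j\le r/e$, then $\pi_j(0)\ge\pi_j(r)$, because $r!\ge(r/e)^r$. Otherwise,
$\pi_j(r+1)\ge\pi_j(r)/(2e)$. One of these two classes of boxes contributes at least
half of $\Phi_r$, and we choose $r^+$ accordingly. For $j$ in that class,
\[
  {\rm Var}f(\xi_j)\ge\frac{\pi_j(r)\pi_j(r^+)}{\pi_j(r)+\pi_j(r^+)}|f(r)-f(r^+)|^2
   \ge\frac{\pi_j(r)}{1+2e}|f(r)-f(r^+)|^2 ,
\]
and $2(1+2e)<13$.
\ep

The idle boxes alone give $V\ge0.99n$. Also $\la h,\iota\ra^2\le n_J\E(h)$ for
$h\in\F_0$, so that
\begin{equation}\label{Sigma}
   0.99\,\E(h)\ \le\ h^T\Sigma h\ \le\ \E(h)\ \le\ \sum_{r\in R}\Phi_rh(r)^2 .
\end{equation}

We can now bound Fourier integrals. Identify $(\theta,\tau)$ with
$\omega=\theta+\tau\iota\in\F$, and let $\T$ be the set on which all $k+1$
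coordinates lie in $[-\pi,\pi]$.

\begin{theorem}\label{Fourier}
Suppose that, for some $A\ge1$ and $0<\eta\le1$, a network satisfies
\[
   D\le A\eta,\qquad \E(\iota)\le An,\qquad \Q(\iota)\le An^2\eta,\qquad
   w_{0'1'}\ge n/A .
\]
Then, with $C_A$ depending only on $A$,
\[
  \frac1{(2\pi)^{k+1}}\int_\T\exp\{-\tfrac12\E(e^{i\omega})\}\,d\theta\,d\tau
   \ \le\ (1+C_A\eta)\det(2\pi G)^{-1/2}.
\]
\end{theorem}

\proof
Fix $\tau$, and apply (\ref{squares}) to $e^{i\omega}$. The average
$q_re^{i\omega}$ involves only the $\theta_s$ with $s>r$. We may therefore integrate
out the $\theta_r$ in increasing order, using Lemma~\ref{circle} each time, to get
\begin{equation}\label{theta}
  \frac1{(2\pi)^k}\int\exp\{-\tfrac12\E(e^{i\omega})\}\,d\theta
   \ \le\ e^{CD-U(\tau)}\prod_{r\in R}(2\pi d_r)^{-1/2},
\end{equation}
where $U(\tau):=\sum_{\{a,b\}}w'_{ab}\{1-\cos\tau(\iota(a)-\iota(b))\}$. The edge
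$\{0',1'\}$ gives $U(\tau)\ge2n\tau^2/(A\pi^2)$ for $|\tau|\le\pi$. Moreover,
$0\le V\tau^2/2-U(\tau)\le\Q'(\iota)\tau^4/24$, and, by Lemma~\ref{fourth}\,(i) and
(\ref{u}),
\[
  \Q'(\iota)\le8\Q(\iota)+8\Q(\iota-u)+3V^2D\le C_An^2\eta .
\]
Hence
\[
   e^{-U(\tau)}\le e^{-V\tau^2/2}+C_An^2\eta\,\tau^4e^{-2n\tau^2/(A\pi^2)} .
\]
Integrate over $\tau$, and use $V\le An$ and the formula for $\det G$.
\ep

From here until the last step in the proof of Theorem~\ref{TV}, we take
$\Delta\le\Delta_*$ and set $\eta:=\Delta+L/n$. Since $1/n\le m/n\le1/\Phi_m$,
\begin{equation}\label{eta}
   1/n\ \le\ \Delta\ \le\ \eta\ \le\ C\Delta\log(1/\Delta).
\end{equation}
Let $Y_j$ be the random element of $\F$ with $\la Y_j,f\ra=\tilde f_j$ for all
$f\in\F$, and define
\[
  T(f,g,h):=\sum_j\ex\{\tilde f_j\tilde g_j\tilde h_j\},\qquad
  \chi:=\sum_j\ex\{\|Y_j\|^2Y_j\}.
\]
We abbreviate $T(f,f,f)$ to $T(f)$, and use Hilbert--Schmidt norms for tensors. The
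first Edgeworth polynomial is $H/6$, where
\[
   H(f):=T(f)-3\la\chi,f\ra=\ex\,T(f+i\omega);
\]
here and below, a random $\omega$ is standard normal in $\F$. All the error terms at
a complex point $\zeta=h+t\iota$ are measured by
\[
  \kappa(\zeta):=|T(\zeta)|^2+|\la\chi,\zeta\ra|^2+\Q(h)+\|h\|_\infty^2
     +n\eta|t|^2+n^2\eta|t|^4,
\]
and, for real $f$, by $\bar\kappa(f):=\eta+\kappa(f)+\ex\kappa(f+i\omega)$. Lastly,
for $x\in{\mathbb R}^R$, define $z=z(x)\in\iota^\perp$ by
$\la z,h+t\iota\ra=\sum_{r\in R}h(r)(x_r-\Phi_r)$. Then
$\phi(x)=\phi_*e^{-\|z\|^2/2}$, and $\sum_jY_j=z(x)$ exactly when $X=x$ and $N=n$.

\begin{proposition}\label{main}
There is a universal $c_2>0$ such that, for all $x\in\Z^R$ and all $f\in\F$ with
$\kappa(f)\le c_2$,
\[
  \bigl|P(x)-\phi(x)\{1+H(z)/6\}\bigr|\ \le\ C\,\bar\kappa(f)\,\phi(x)\,e^{\|z-f\|^2/2}.
\]
\end{proposition}

The choice $f=0$ will give Theorem~\ref{local}. For Theorem~\ref{TV}, we take $f$ to
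be normally distributed and $z$ a nearby lattice point.

\section{The argument for point probabilities}
We first show that $\kappa$ is typically small.

\begin{lemma}\label{moments}
{\rm(i)} $\|T\|+\|\chi\|\le C\sqrt\Delta$, and
$\beta:=\sum_j\ex\|Y_j\|^4\le C\eta$.

\noindent{\rm(ii)} $\bar\kappa(0)\le C\eta$, and $\ex\bar\kappa(f)\le C\eta$ if $f$
is standard normal in $\iota^\perp$.
\end{lemma}

\proof
(i) Put $\bar u:=u/\sqrt V$, and write $Y_j=Y_j^0+\la Y_j,\bar u\ra\bar u$ with
$Y_j^0\in\F_0$. By (\ref{sup}), $\|Y_j^0\|^2\le C\Delta$. Let $g$ be standard normal
in $\F_0$, and let $\rho(a,b):=\ex(g(a)-g(b))^2$. If $\xi'_j$ is an independent copy
of $\xi_j$, the corresponding values of $Y_j^0$ are at squared distance
$\rho(\xi_j,\xi_j')$. So Jensen's inequality and Lemma~\ref{fourth}\,(ii) give
\begin{equation}\label{beta0}
   \sum_j\ex\|Y_j^0\|^4\le2\sum_{\{a,b\}}w_{ab}\rho(a,b)^2\le C\Delta .
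\end{equation}
Similarly, $\sum_j\ex\la Y_j,\bar u\ra^4\le2\Q(u)/V^2\le C\eta$, by (\ref{u}) and
because $\Q(\iota)\le7nL$. Thus $\beta\le C\eta$.

Since $\sum_j\ex\la Y_j,f\ra^2=\|f\|^2$, Cauchy--Schwarz shows that, for any real
random variables $U_j$,
\begin{equation}\label{CS}
    \Bigl\|\sum_j\ex\{U_jY_j\}\Bigr\|^2\le\sum_j\ex U_j^2 .
\end{equation}
Complete $\bar u$ to an orthonormal basis of $\F$ by vectors from $\F_0$. By
(\ref{CS}), the entries of $T$ whose first argument is in $\F_0$ have sum of squares
at most
\[
   \sum_j\ex\{\|Y_j^0\|^2\|Y_j\|^2\}\le\sum_j\ex\|Y_j^0\|^4
      +C\Delta\sum_j\ex\la Y_j,\bar u\ra^2\le C\Delta .
\]
By symmetry, only $T(\bar u)$ remains. Now $T(\iota)=n$, and, replacing the arguments
one at a time, $|T(u)-T(\iota)|\le6n\|\iota-u\|_\infty\le Cn^{3/2}\sqrt\Delta$. Hence
$\|T\|\le C\sqrt\Delta$. Finally,
$\chi=\sum_j\ex\{\|Y_j^0\|^2Y_j\}+T(\bar u,\bar u,\cdot)$, to which (\ref{beta0}) and
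(\ref{CS}) apply.

(ii) Write $\omega=g+\tau u$, with $\tau\sim{\cal N}(0,1/V)$ independent of $g$. Then
$\omega=\theta+\tau\iota$, with $\theta=g-\tau(\iota-u)$. By (\ref{u}),
Lemma~\ref{fourth}\,(ii) and Lemma~\ref{max},
$\ex\Q(\theta)+\ex\|\theta\|_\infty^2\le C\Delta$. Also
$n\ex\tau^2+n^2\ex\tau^4\le C$. Projecting onto $\iota^\perp$ leaves $\theta$
unchanged and reduces the variance of the coefficient of $\iota$. This deals with the
last four terms of $\kappa(\zeta)$, for $\zeta=i\omega$, $f$ and $f+i\omega$.

In each of these cases, the Hermite expansion of $T(\zeta)$ has a cubic part with
coefficients bounded in norm by $C\|T\|$, and a linear part formed from $\chi$ and
$T(\iota,\iota,\cdot)/n$. So the first two terms of $\kappa$ have mean at most
$C(\|T\|^2+\|\chi\|^2)$.
\ep

We turn to Proposition~\ref{main}. Define
\[
   \Psi(\zeta):=\prod_j\ex e^{\tilde\zeta_j},\qquad
   \psi(\zeta):=\Psi(\zeta)e^{-\la\zeta,\zeta\ra/2}.
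\]
The proof has four steps.

\medskip\noindent(1) {\it Expansion where $\kappa$ is small.}
Let $\zeta=h+t\iota$ have $\kappa(\zeta)\le c_2\le1$. Then $\|h\|_\infty\le1$ and
$|t|\le(n\eta)^{-1/2}\le L^{-1/2}$. For $0\le a\le2$ and $b\ge0$, we have
$(a+b)^4e^{a+b}\le C(a^4+b^4e^b)$. For $\xi\sim\Po(\lambda)$ with $\lambda\le L$, we
have $\ex\{|\xi-\lambda|^4e^{|\xi-\lambda|/\sqrt L}\}\le C\lambda L$. Hence the
quantities $s_j:=\ex\{|\tilde\zeta_j|^4e^{|\tilde\zeta_j|}\}$ satisfy
\begin{equation}\label{sj}
   \sum_js_j\le C\{\Q(h)+nL|t|^4\}\le C\kappa(\zeta).
\end{equation}
Taylor's formula gives
\[
  \ex e^{\tilde\zeta_j}-1=\tfrac12\ex\tilde\zeta_j^2+\tfrac16\ex\tilde\zeta_j^3+O(s_j)
   =O(\sqrt{s_j}).
\]
If $c_2$ is small enough, we can take logarithms and add, obtaining
\begin{equation}\label{Taylor}
   \psi(\zeta)=\exp\{T(\zeta)/6+O(\kappa(\zeta))\}=1+T(\zeta)/6+O(\kappa(\zeta)).
\end{equation}

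\medskip\noindent(2) {\it The integral of the modulus.}
Let $f=h+t\iota$ be real, with $\kappa(f)\le c_2$. Tilt the law of each $\xi_j$ by
$e^f$, and let $\E_f$ and $G_f$ belong to the resulting network. A random variable
$Z$ of modulus one has $|\ex Z|^2=1-{\rm Var}Z$, and so
\begin{equation}\label{modulus}
    |\Psi(f+i\omega)|\le\Psi(f)\exp\{-\tfrac12\E_f(e^{i\omega})\}.
\end{equation}

We check the conditions of Theorem~\ref{Fourier}. The tilted conductances are within
a factor $e^4$ of those for Poisson means $\lambda_je^t$. This gives the last three
conditions at once. For the first, Jensen's inequality yields
\[
   \frac1{\Phi_r}\sum_{j\in J}\Po(\lambda_je^t)\{r\}
    =\sum_{j\in J}\frac{\pi_j(r)}{\Phi_r}e^{tr-(e^t-1)\lambda_j}
    \ge\exp\Bigl\{\frac{t\gamma_r}{\Phi_r}-t^2L\Bigr\}\ge e^{-2},
\]
since $\gamma_r^2\le n\Phi_r$ and $\eta\Phi_r\ge1$. Lemma~\ref{link} now shows that
the tilted network has $D\le C\Delta$. Writing $I_\T:=I[\omega\in\T]$, we deduce from
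(\ref{modulus}) and Theorem~\ref{Fourier} that
\[
   \ex\{|\psi(f+i\omega)|I_\T\}\le(1+C\eta)\,\psi(f)\,(\det G/\det G_f)^{1/2}.
\]

To bound the determinant, put $\Lambda_j:=\log\ex e^{\tilde f_j}=O(\sqrt{s_j})$, and
let primes denote independent copies. In an orthonormal basis, $\E_f$ has matrix
\[
  \tfrac12\sum_j\ex\{e^{\tilde f_j+\tilde f_j'-2\Lambda_j}(Y_j-Y_j')(Y_j-Y_j')^T\},
\]
which is the identity when $f=0$. By Lemma~\ref{det},
\begin{align*}
  \log\frac{\det G_f}{\det G}
   &\ge\tfrac12\sum_j\ex\{(\tilde f_j+\tilde f_j'-2\Lambda_j)\|Y_j-Y_j'\|^2\}\\
   &=\la\chi,f\ra-2\sum_j\Lambda_j\ex\|Y_j\|^2
    \ \ge\ \la\chi,f\ra-C\sqrt{\beta\kappa(f)},
\end{align*}
the last step using (\ref{sj}). Together with (\ref{Taylor}) and
$H(f)^2\le C\kappa(f)$, this gives
\begin{equation}\label{mass}
   \ex\{|\psi(f+i\omega)|I_\T\}\le1+H(f)/6+C(\eta+\kappa(f)).
\end{equation}

\medskip\noindent(3) {\it The rest of the torus.}
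For every $\omega$, with $\zeta=f+i\omega$, we have
\begin{equation}\label{pointwise}
   |\psi(\zeta)I_\T-1-T(\zeta)/6|\ \le\ |\psi(\zeta)|I_\T-1-{\rm Re}\,T(\zeta)/6
      +C\kappa(\zeta).
\end{equation}
Indeed, if $\kappa(\zeta)\le c_2$, then $I_\T=1$ and (\ref{Taylor}) applies. If not,
then $1+|T(\zeta)|\le C\kappa(\zeta)$. On taking expectations in (\ref{pointwise}),
the mean of $T(\zeta)$ cancels the term $H(f)$ in (\ref{mass}), leaving
\begin{equation}\label{L1}
   \ex\,|\psi(f+i\omega)I_\T-1-T(f+i\omega)/6|\le C\bar\kappa(f).
\end{equation}

\medskip\noindent(4) {\it Inversion.}
For any real $f$,
\[
  \pr[X=x,N=n]=\frac1{(2\pi)^{k+1}}\int_\T\Psi(f+i\omega)e^{-\la f+i\omega,z\ra}
     \,d\theta\,d\tau .
\]
Put $\delta:=z-f$. Since $\det G=n\det\Sigma$ and
$\pr[N=n]=(2\pi n)^{-1/2}(1+O(1/n))$, this becomes
\[
   P(x)=(1+O(1/n))\,\phi(x)\,e^{\|\delta\|^2/2}\,
     \ex\{\psi(f+i\omega)I_\T e^{-i\la\omega,\delta\ra}\}.
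\]
The expectation is bounded, by (\ref{mass}), so the term $O(1/n)$ is absorbed by
$\eta$. Shifting $\omega$ to $\omega-i\delta$ shows that
\[
   \ex\{(1+T(f+i\omega)/6)e^{-i\la\omega,\delta\ra}\}
      =e^{-\|\delta\|^2/2}\{1+H(z)/6\}.
\]
Proposition~\ref{main} now follows from (\ref{L1}).

\medskip
Taking $f=0$ gives $|P(x)-\phi(x)\{1+H(z)/6\}|\le C\eta\phi_*$ for all $x$. By
Lemma~\ref{moments}, $|H(z)|\le C\sqrt\Delta(\|z\|+\|z\|^3)$, so that
$\phi(x)|H(z)|\le C\sqrt\Delta\,\phi_*$. In view of (\ref{eta}) and
Lemma~\ref{transfer}, Theorem~\ref{local} is proved.

\section{The argument for total variation}
By Lemma~\ref{link} and (\ref{Sigma}), the matrix $\Sigma$ satisfies the condition of
Lemma~\ref{lattice}. Let $W\sim{\cal N}(\Phi,\Sigma)$, and let $\hat W\in\Z^R$ be its
rounding as defined there. Then $f:=z(W)$ is standard normal in $\iota^\perp$. With
$\hat f:=z(\hat W)$ and $\hat\phi(x):=\pr[\hat W=x]$, that lemma gives
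\begin{equation}\label{round}
  \|\hat f-f\|^2\le4\Delta,\qquad \phi\le e^{2\Delta}\hat\phi,\qquad
  \sum_x|\phi(x)-\hat\phi(x)|\le C\Delta .
\end{equation}
The third statement follows from the second, because $\sum_x\phi(x)=1+O(\Delta)$.

If $F$ is a polynomial of degree at most three on $\iota^\perp$, its Hermite expansion
shows that each derivative tensor of $F$ has mean square norm at most $6\ex F(f)^2$.
Taylor's formula therefore gives
\begin{equation}\label{poly}
   \|F(\hat f)-F(f)\|_{L^2}\le C\sqrt\Delta\,\|F(f)\|_{L^2}.
\end{equation}
Now $\ex H(f)=0$, since $H$ is odd, and $\ex H(f)^2\le C\Delta$. From (\ref{round}),
(\ref{poly}) and Cauchy--Schwarz, it follows that
\begin{equation}\label{H}
   \sum_x\phi(x)H(z)^2\le C\Delta,\qquad \sum_x\phi(x)\{1+H(z)/6\}=1+O(\Delta).
\end{equation}

Let $\kappa^*(x)$ be the infimum of $\bar\kappa(z(y))$ over the points $y$ that are
rounded to $x$. By (\ref{round}) and Lemma~\ref{moments}\,(ii),
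$\sum_x\phi(x)\kappa^*(x)\le C\eta$. Off the set $B:=\{x:\kappa^*(x)\ge c_2\}$,
Proposition~\ref{main} bounds $|P(x)-\phi(x)\{1+H(z)/6\}|$ by
$C\phi(x)\kappa^*(x)$. By Markov's inequality and (\ref{H}),
$\sum_{x\in B}\phi(x)(1+|H(z)|)\le C\eta$. Comparing total masses, again by
(\ref{H}), we see that $P(B)\le C\eta$ as well. We have thus obtained the Edgeworth
expansion
\begin{equation}\label{Edge}
   \sum_{x\in\Z^R}\bigl|P(x)-\phi(x)\{1+H(z)/6\}\bigr|\le C\eta .
\end{equation}
With (\ref{H}), (\ref{eta}) and Lemma~\ref{transfer}, this proves the upper bound in
Theorem~\ref{TV} for $\Delta\le\Delta_*$. For larger $\Delta$, that bound is trivial.

For the lower bound, we first show that the restriction $T^\perp$ of $T$ to
$\iota^\perp$ satisfies
\begin{equation}\label{Tlow}
    \|T^\perp\|\ge\sqrt\Delta/10 .
\end{equation}
Since $\pi_j(r)\le1/e$, we have
\[
   T(1_r)=\sum_{j\in J}\pi_j(r)(1-\pi_j(r))(1-2\pi_j(r))\ge0.16\,\Phi_r .
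\]
Both $|\gamma_r|$ and $|T(1_r,1_r,\iota)|$ are at most $(\Phi_rn_J)^{1/2}$. Also
$|T(1_r,\iota,\iota)|\le n_J$, $T(\iota)=n$ and $|\gamma_r|\le n$. Expanding
$T(v_r)=T(1_r-\gamma_r\iota/n)$ and using $n_J\le n/100$ gives
$|T(v_r)-T(1_r)|\le0.05\,\Phi_r$. So the inner product of $T^\perp$ with
$A:=\sum_r\Phi_r^{-2}v_r^{\otimes3}$ is at least $\Delta/10$.

On the other hand, $M_{rs}:=\Sigma_{rs}/\sqrt{\Phi_r\Phi_s}$ defines a matrix of
operator norm at most one, by (\ref{Sigma}). The same is true of $(M_{rs}^3)$, which
is a principal submatrix of $M^{\otimes3}$. Hence
$\|A\|^2=\sum_{r,s}(\Phi_r\Phi_s)^{-1/2}M_{rs}^3\le\Delta$, and (\ref{Tlow}) follows.

Any discrete normal distribution $Q$ on $\Z^R$ can be written as
$Q\{x\}=\phi(x)e^{p(z)}$, with $p$ a polynomial of degree at most two. Put
$F:=p-H/6$. The third Hermite component of $F$ does not depend on $p$, and so
\[
   \|F(f)\|_{L^2}\ge\|T^\perp\|/\sqrt6\ge\sqrt\Delta/25 .
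\]
Gaussian hypercontractivity (Janson 1997, Chapter~5) gives
$\|F(f)\|_{L^4}\le3^{3/2}\|F(f)\|_{L^2}$. By the Paley--Zygmund inequality,
$|F(f)|\ge\frac12\|F(f)\|_{L^2}$ with probability at least a universal $c_3>0$. Now
apply Chebyshev's inequality to (\ref{poly}) and to $H(\hat f)$, and use
(\ref{round}). For a universal $C_3$, and for $\Delta_*$ small enough, we find that
the set of $x$ with
\[
    |F(z)|\ge\sqrt\Delta/100\qquad\mbox{and}\qquad|H(z)|\le C_3\sqrt\Delta
\]
has $\phi$-mass at least $c_3/2$. On this set,
\[
   |e^{p}-1-H/6|\ge e^{H/6}|e^F-1|-C\Delta\ge c\sqrt\Delta .
\]
By (\ref{Edge}) and (\ref{eta}), $2\dtv(P,Q)\ge c\sqrt\Delta-C\eta$, which is at
least $c\sqrt\Delta/2$ if $\Delta_*$ is small enough. With Lemma~\ref{transfer}, this
proves the lower bound for every $Q$ when $\Delta\le\Delta_*$.

For the last step, return to the original parameters, and suppose that
$\Delta>\Delta_*$ and $\sum_{r\in R}e^{-\Phi_r}\le c_0$. If $c_0$ is small, then every
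$\Phi_r$ is at least $2/\Delta_*$. Some initial segment $R'$ of $R$ therefore has
$\sum_{r\in R'}1/\Phi_r\in[\Delta_*/2,\Delta_*]$. By Lemmas \ref{lattice}\,(i) and
\ref{transfer}, the marginal of $\DN(\Phi,\Sigma)$ on $R'$ is within $Cc_0$ of a
discrete normal distribution. Passing to marginals does not increase total variation
distance, so the case already proved gives
$\dtv(\law(K_R),\DN(\Phi,\Sigma))\ge c\sqrt{\Delta_*}-Cc_0$. Taking $c_0$ small enough
completes the proof of Theorem~\ref{TV}.

\medskip
For Corollary~\ref{zipf}, write $\lambda_j=anj^{-1/\alpha}$. The summand in $\Phi_r$
is a bounded unimodal function of $j$, so comparison with an integral gives
\[
    \Phi_r=\alpha(an)^\alpha\,\Gamma(r-\alpha)/r!+O(1),
\]
uniformly in $r$. In the stated range, it follows that
$\Phi_r\asymp n^\alpha r^{-1-\alpha}\ge(\log n)^{1+\alpha}$. Hence
$\sum_{r\in R}e^{-\Phi_r}\to0$ and $\Delta\asymp m^{2+\alpha}n^{-\alpha}$, and
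Theorem~\ref{TV} applies.

\section{Appendix}
The first lemma says that integrating a Gaussian round a circle costs little more
than integrating it along a line through its centre.

\begin{lemma}\label{circle}
For all $d>0$ and $y\in{\mathbb C}$,
\[
   \frac1{2\pi}\int_{-\pi}^\pi\exp\{-\tfrac d2|e^{i\theta}-y|^2\}\,d\theta
    \le(2\pi d)^{-1/2}e^{C/d}.
\]
\end{lemma}

\proof
With $s:=|y|$, the left hand side is $e^{-d(1-s)^2/2}e^{-ds}I_0(ds)$, where $I_0$ is
the modified Bessel function. For $s<1/2$, it is at most $e^{-d/8}$, which suffices.
For $s\ge1/2$, use the standard bound $e^{-x}I_0(x)\le(2\pi x)^{-1/2}e^{C/x}$,
together with $s^{-1/2}\le e^{|1-s|}$ and $|1-s|-d(1-s)^2/2\le1/(2d)$.
\ep

In the next two lemmas, $g$ is standard normal in $(\F_0,\E)$, and
$\rho(a,b):=\ex(g(a)-g(b))^2$.

\begin{lemma}\label{fourth}
For any network,
\[
 {\rm(i)}\ \ \Q'(\iota)\le\Q(u)+3V^2D;\qquad
 {\rm(ii)}\ \ \sum_{\{a,b\}}w_{ab}\rho(a,b)^2\le2D .
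\]
\end{lemma}

\proof
Let $F$ be a function on $S$ with values in a real Hilbert space, and follow $\Q(F)$
through the removal of $r$. Let $y,y'$ be independent copies of $F(a)-q_rF$, with $a$
drawn from $q_r$, and put $\sigma^2:=\ex\|y\|^2$. The new conductances contribute
\begin{equation}\label{mesh}
   \tfrac12d_r\ex\|y-y'\|^4=d_r\{\ex\|y\|^4+\sigma^4+2\ex\la y,y'\ra^2\}.
\end{equation}

For (i), take $F=u$. The edges removed contribute $d_r\ex y^4$, so $\Q(u)$ increases
by $3d_r\sigma^4$. The energy of $u$ is $V$ at every stage, whence $d_r\sigma^2\le V$,
and the increase is at most $3V^2/d_r$. At the end, only states with $u=\iota$ remain.

For (ii), take $F(a)=g(a)\in L^2$. By (\ref{squares}), $g(r)-q_rg$ has variance
$1/d_r$, and is independent of the values of $g$ at the remaining vertices. So the
edges removed contribute $d_r\ex(\|y\|^2+1/d_r)^2$. This exceeds (\ref{mesh}) by at
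most $2\sigma^2+1/d_r-d_r\sigma^4\le2/d_r$. At the end, only states with $g=0$ remain.
\ep

\begin{lemma}\label{max}
For the network of the occupancy scheme, $\ex\|g\|_\infty^2\le C\Delta$.
\end{lemma}

\proof
Fuse $S\setminus R$ into a single vertex. Then $\rho$ is the effective resistance,
which satisfies the triangle inequality (Klein \& Randi\'c 1993). By Lemma~\ref{link},
$\rho(r,r^+)\le13/\Phi_r$. The links $r\to r^+$ form disjoint paths ending at the
fused vertex. Traversing each in both directions gives a walk of $\rho$-length at most
$26\Delta$ that visits every vertex. Hence there are times $t_a\in[0,26\Delta]$ with
$\rho(a,b)\le|t_a-t_b|$. The Sudakov--Fernique comparison with Brownian motion gives
$\ex\max_ag(a)\le C\sqrt\Delta$. Symmetry and Gaussian concentration, with
$\ex g(a)^2\le13\Delta$, finish the proof.
\ep

The following inequality is due to Ball and Barthe; see Barthe~(1998).

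\begin{lemma}\label{det}
Let $y$ and $\ell$ be functions on a measure space, with values in ${\mathbb R}^l$
and ${\mathbb R}$, such that $\int yy^Td\nu$ is the identity and $\ell\|y\|^2$ is
integrable. Then
\[
    \log\det\int e^\ell yy^T\,d\nu\ \ge\ \int\ell\,\|y\|^2\,d\nu .
\]
\end{lemma}

\proof
By the Cauchy--Binet formula, the determinant is the mean of
$e^{\ell_1+\dots+\ell_l}$ under the probability measure
$\det(y_1,\dots,y_l)^2d\nu^{\otimes l}/l!$. The marginals of this measure are
$\|y\|^2d\nu/l$. Apply Jensen's inequality.
\ep

The rounding in the next lemma is the nearest plane procedure of Babai~(1986).

\begin{lemma}\label{lattice}
Suppose that $a_r:=\min\{h^T\Sigma h:h_r=1,\ h_s=0\mbox{ for }s>r\}$ satisfies
$a_r\ge\Phi_r/15\ge1$ for all $r\in R$, and that
$\varepsilon:=\sum_{r\in R}e^{-\Phi_r}\le1$.

\noindent{\rm(i)} $\sum_x\phi(x)=e^{O(\varepsilon)}$. The marginal of
$\DN(\Phi,\Sigma)$ on an initial segment of $R$ is within $C\varepsilon$ in total
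variation of the discrete normal distribution with the restricted parameters.

\noindent{\rm(ii)} There is a rounding $y\mapsto\hat y\in\Z^R$ with
$(y-\hat y)^T\Sigma^{-1}(y-\hat y)\le4\Delta$, such that
$\pr[\hat W=x]\ge e^{-2\Delta}\phi(x)$ for $W\sim{\cal N}(\Phi,\Sigma)$.
\end{lemma}

\proof
Write $\Sigma=B\,{\rm diag}(a_r)B^T$, with $B$ unit lower triangular. Then $\phi$ is
a product of conditional normal densities with variances $a_r$. By Poisson summation,
the $r$-th of these sums over $\Z$ to $1+O(e^{-2\pi^2a_r})=1+O(e^{-\Phi_r})$, whatever
its mean. Summing out the coordinates in decreasing order proves (i).

For (ii), the integer translates of the cell $B[-\frac12,\frac12)^R$ tile
${\mathbb R}^R$, and we round each point to the centre of its cell. A point $y$ of the
cell at the origin has $y^T\Sigma^{-1}y\le\frac14\sum_r1/a_r\le4\Delta$, and so
$\phi(x+y)+\phi(x-y)\ge2e^{-2\Delta}\phi(x)$. The cell has volume one and is
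symmetric, up to its boundary.
\ep

Finally, we justify the restriction to $J$. Let $\Sigma^o$ and $\phi^o$ be defined
from all the boxes, as in Section~1.

\begin{lemma}\label{transfer}
As quadratic forms, $\Sigma^o=(1+O(n^{-8}))\Sigma$, so that $\Sigma^o$ also satisfies
the condition on the $a_r$ in Lemma~\ref{lattice}. If $\Delta\le\Delta_*$, then
\[
   E(x):=|\pr[K_R=x]-P(x)|+|\phi^o(x)-\phi(x)|
\]
satisfies $\sum_xE(x)=O(n^{-5})$ and $\sup_xE(x)=O(n^{-5})\phi_*$.
\end{lemma}

\proof
Here $j$ refers to the original boxes. There are at most $n$ indices outside $J$, and
their means add up to at most $n$. By (\ref{big}), the restriction changes each
$\Phi_r$, $\gamma_r$ and $\Sigma_{rs}$ by $O(n^{-11})$. By (\ref{sup}) and
(\ref{Sigma}), $\Sigma^{-1}$ has operator norm at most $Ck\Delta\le Cn^2$. This proves
the first statement, and shows that
\[
    |\log\phi^o(x)-\log\phi(x)|\le Cn^{-7}(1+\|z\|^2).
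\]
By Lemma~\ref{lattice}\,(ii), $\sum_x(\phi(x)+\phi^o(x))(1+\|z\|^2)\le Cn$. Both
bounds for $|\phi^o-\phi|$ follow.

The counts over all boxes agree with $X$ unless $\xi_j\le m$ for some $j\notin J$.
This event has probability at most $n^{-11}$, and $\pr[N=n]\ge cn^{-1/2}$, which gives
the bound on the sum. Conditioning on $(\xi_j,\,j\notin J)$, which is independent of
$X$, also gives
\[
    |\pr[K_R=x]-P(x)|\le Cn^{-10}\max_y\pr[X=y].
\]
By Fourier inversion, (\ref{modulus}) with $f=0$ and (\ref{theta}) with $\tau=0$, the
maximum is at most $C\prod_r(2\pi d_r)^{-1/2}$. This is at most $C\phi_*$, by
(\ref{Sigma}).
\ep

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item L. Babai (1986). On Lov\'asz' lattice reduction and the nearest lattice point
problem. {\it Combinatorica\/} {\bf6}, 1--13.
\item A. D. Barbour (2009). Univariate approximations in the infinite occupancy
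scheme. arXiv:0902.0879.
\item A. D. Barbour, P. Braunsteins \& N. Ross (2021). Local limit theorems for
occupancy models. {\it Random Structures Algorithms\/} {\bf58}; arXiv:1908.00251.
\item A. D. Barbour \& A. V. Gnedin (2009). Small counts in the infinite occupancy
scheme. {\it Electron. J. Probab.} {\bf14}, 365--384.
\item A. D. Barbour, M. J. Luczak \& A. Xia (2018). Multivariate approximation in
total variation, II: discrete normal approximation. {\it Ann. Probab.} {\bf46};
arXiv:1612.07519.
\item F. Barthe (1998). On a reverse form of the Brascamp--Lieb inequality.
{\it Invent. Math.} {\bf134}, 335--361.
\item V. Bentkus (2004). A Lyapunov type bound in ${\mathbb R}^d$.
{\it Teor. Veroyatn. Primen.} {\bf49}, 400--410.
\item C. Daskalakis, A. De, G. Kamath \& C. Tzamos (2016). A size-free CLT for Poisson
multinomials and its applications. {\it Proc. STOC\/}; arXiv:1511.03641.
\item I. Diakonikolas, D. M. Kane \& A. Stewart (2016). The Fourier transform of
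Poisson multinomial distributions and its algorithmic applications.
{\it Proc. STOC\/}; arXiv:1511.03592.
\item M. Dutko (1989). Central limit theorems for infinite urn models.
{\it Ann. Probab.} {\bf17}, 1255--1263.
\item A. Gnedin, B. Hansen \& J. Pitman (2007). Notes on the occupancy problem with
infinitely many boxes: general asymptotics and power laws. {\it Probab. Surv.} {\bf4},
146--171.
\item H.-K. Hwang \& S. Janson (2008). Local limit theorems for finite and infinite
urn models. {\it Ann. Probab.} {\bf36}, 992--1022.
\item S. Janson (1997). {\it Gaussian Hilbert Spaces.} Cambridge University Press.
\item S. Karlin (1967). Central limit theorems for certain infinite urn schemes.
{\it J. Math. Mech.} {\bf17}, 373--401.
\item D. J. Klein \& M. Randi\'c (1993). Resistance distance. {\it J. Math. Chem.}
{\bf12}, 81--95.
\item Z. Ling (2026). The multivariate Berry--Esseen theorem with an absolute
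constant. arXiv:2611.02195.
\item S. M. Mirakhmedov (2026). Asymptotic approximation for a certain class of
statistics associated with generalized urn models. arXiv:2611.30478.
\item G. Valiant \& P. Valiant (2011). Estimating the unseen: an $n/\log(n)$-sample
estimator for entropy and support size, shown optimal via new CLTs. {\it Proc. STOC}.
\end{list}

\end{document}
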